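\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bpsi}{\bar\psi}

\begin{document}

\title[Faddeev model with critical short pulses]{Global smooth solutions to the evolutionary Faddeev model with short pulse data of critical amplitude}
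\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Faddeev model for maps $\R^{1+3}\to\mathbb S^2$ with outgoing short pulse data of width $\delta$. Luo, Wang and Wei proved global existence for pulses of amplitude $\delta$. We prove it for amplitudes up to $c\,\delta^{1/2}$, and allow each angular derivative to cost $\delta^{-1/2}$. The exponent is optimal: at amplitude $C\delta^{1/2}$ and above there are pulses with no smooth solution, even locally in time. For pulses of amplitude $\delta^{1/2}$ whose profile is not small, we show that global solvability with uniform bounds is equivalent to the same property for an explicit system in one space dimension. For plane polarized profiles this gives the exact constant in the threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The Faddeev model \cite{Fad} is a field theory for maps $\mathbf n$ from the Minkowski space $(\R^{1+3},g)$, $g=\operatorname{diag}(-1,1,1,1)$, to the sphere $\mathbb S^2$. Its Lagrangian is
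\[
\mathcal L=-\frac12\p_\alpha\mathbf n\cdot\p^\alpha\mathbf n-\frac14(\p_\alpha\mathbf n\wedge\p_\beta\mathbf n)\cdot(\p^\alpha\mathbf n\wedge\p^\beta\mathbf n).
\]
For the static theory we refer to Lin and Yang \cite{LY}. The evolution equations form a quasilinear wave system, for which Lei, Lin and Zhou \cite{LLZ} proved small data global existence. Large equivariant data in two space dimensions were treated by Creek \cite{Creek} and by Geba and Grillakis \cite{GG}, and the stability of geodesic solutions was studied by Liu, Zha and Zhou \cite{LZZ}. For large data, models of this kind can lose hyperbolicity. This was found for the Skyrme model by Crutchfield and Bell \cite{CB} and analysed further by Wong \cite{Wong}.

Short pulse data were introduced by Christodoulou \cite{Ch2} for the Einstein equations. Klainerman and Rodnianski \cite{KR} enlarged the class by means of a parabolic scaling, in which a pulse of width $\delta$ may vary on the angular scale $\delta^{1/2}$. Miao, Pei and Yu \cite{MPY} constructed global solutions of semilinear equations with null forms from pulses of amplitude $\delta^{1/2}$. For quasilinear equations, global results were obtained by Wang and Wei \cite{WW} for the relativistic membrane, by Ding, Xin and Yin \cite{DXY1,DXY2}, and recently by Zhang and Zhou \cite{ZZ}.

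The work closest to ours is that of Luo, Wang and Wei \cite{LWW}, who proved global existence for the Faddeev model with pulses of amplitude $\delta$. At that amplitude the gradient of the data is bounded and the energy is $O(\delta)$. In this paper we determine how large the amplitude can be.

\subsection{Main results}

Write $\mathbf n=(\cos\theta\cos\phi,\cos\theta\sin\phi,\sin\theta)$ with $|\theta|<\pi/2$, and put $\psi=(\theta,\phi)$ and $Q_{\alpha\beta}=\p_\alpha\theta\,\p_\beta\phi-\p_\beta\theta\,\p_\alpha\phi$. The Cauchy problem is
\begin{equation}\label{CP}
\cP(\psi)=0,\qquad(\psi,\p_t\psi)|_{t=1}=(\psi_0,\psi_1),
\end{equation}
where the Euler--Lagrange operator has the components
\begin{equation}\label{P}
\begin{aligned}
\cP^1(\psi)&=\p_\alpha\big(\p^\alpha\theta+\cos^2\theta\,Q^{\alpha\beta}\p_\beta\phi\big)+\sin\theta\cos\theta\,\big(\p^\alpha\phi\,\p_\alpha\phi+\tfrac12Q^{\alpha\beta}Q_{\alpha\beta}\big),\\
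\cP^2(\psi)&=\p_\alpha\big(\cos^2\theta\,(\p^\alpha\phi-Q^{\alpha\beta}\p_\beta\theta)\big).
\end{aligned}
\end{equation}
All data are smooth. The hyperplane $t=1$ is noncharacteristic, so the data and the equation determine all derivatives of $\psi$ at $t=1$, whether or not a solution exists. Conditions on the data are understood in this sense.

Let $x=r\omega$ with $r=|x|$, let $L=\p_t+\p_r$, and let $\Omega^l$ denote any product of $l$ rotation fields $\Omega_{ij}=x_i\p_j-x_j\p_i$. Throughout, $0<\delta\le1/8$. A \emph{short pulse of amplitude $\varepsilon$} is a family of data supported in the shell $1-2\delta\le r\le1$ such that
\begin{equation}\label{pulse}
|L^k(\delta\p_r)^m\Omega^l\psi|\le C_{k,l,m}\,\varepsilon\qquad\text{at }t=1
\end{equation}
for all $k,l,m$, with constants independent of $\delta$. The main theorem of \cite{LWW} is global existence for $\varepsilon=\delta$ and $\delta$ small.

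We measure functions in a Lorentz invariant way. In the cone $r<t+2\delta$ put
\[
\tau=\sqrt{(t+2\delta)^2-r^2},\qquad\sigma=\log\tau,\qquad\text{so that}\quad\tau^{-2}g=-d\sigma^2+g_{\HH},
\]
where $\HH$ is the hyperbolic space. Let $D$ be the Levi-Civita connection of this product metric, and set $|f|_k=\sum_{j\le k}|D^jf|$, where lengths are taken in the Riemannian metric $d\sigma^2+g_{\HH}$. On the initial shell we have, by \eqref{frame} below,
\begin{equation}\label{shell}
\tau\sim\delta^{1/2},\qquad|f|_N\sim\sum_{k+l+m\le N}|L^k(\delta\p_r)^m(\delta^{1/2}\Omega)^lf|.
\end{equation}

\begin{theorem}\label{thm1}
There are absolute constants $\eta_0,\eta_0',c,C>0$ with the following property. Suppose that the data are supported in $r\le1$ and satisfy $|\psi|_4\le\eta\tau$ at $t=1$, with $\eta\le\eta_0$. Then \eqref{CP} has a unique smooth solution in $[1,\infty)\times\R^3$. It is supported in $r\le t$ and satisfies $|\psi|_2\le C\eta\min(\tau,\tau^{-c})$.

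In particular, a global smooth solution exists if the data are supported in $1-2\delta\le r\le1$ and
\begin{equation}\label{parabolic}
|L^k(\delta\p_r)^m(\delta^{1/2}\Omega)^l\psi|\le\eta_0'\,\delta^{1/2}\qquad\text{at }t=1,\quad k+l+m\le4.
\end{equation}
\end{theorem}

Thus every short pulse of amplitude $\delta^\alpha$ with $\alpha>1/2$ evolves globally when $\delta$ is small. The case $\alpha=1$ is the theorem of \cite{LWW}.

To describe the obstruction to going further, define
\[
\vartheta^1=d\theta,\qquad\vartheta^2=\cos\theta\,d\phi,\qquad\bQ=\big(g^{-1}(\vartheta^A,\vartheta^B)\big)_{A,B=1,2}.
\]
We call $\psi$ \emph{timelike} if the matrix $I+\bQ$ is positive definite. This means that the graph of $\mathbf n$ is a timelike submanifold of $\R^{1+3}\times\mathbb S^2$. For $\gamma>0$ we call $\psi$ \emph{$\gamma$-timelike} if $I+\bQ\ge\gamma I$ and $\cos\theta\ge\gamma$.

\begin{theorem}\label{thm2}
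\textup{(a)} Suppose that, for some data, $I+\bQ$ has a negative eigenvalue at $(1,x_0)$. Let $B$ be a closed ball centred at $x_0$. Among the sufficiently small $C^\infty$ perturbations of the data supported in $B$, those which admit a smooth solution in some neighbourhood of $(1,x_0)$ in $\{t\ge1\}$ form a meagre set.

\textup{(b)} Let $f\in C_c^\infty(0,1)$ be nonzero with $|f|\le1/2$, and put $\Lambda=\max(-ff')>0$. Let $\delta_j\to0$ and $0<\varepsilon_j\le1$ satisfy $\liminf\Lambda\varepsilon_j^2/\delta_j>1$. Then there is a short pulse of width $\delta_j$ and amplitude $\varepsilon_j$ for which, when $j$ is large, \eqref{CP} has no smooth solution on any time interval $[1,T]$, $T>1$.
\end{theorem}

So the exponent $1/2$ cannot be lowered, and the smallness of $\eta_0'$ in \eqref{parabolic} cannot be dropped. It remains to understand pulses of amplitude $\delta^{1/2}$ whose profile is not small. Introduce the variables
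\[
s=\frac{t-r}{2\delta},\qquad v=t.
\]
A family of data $\psi^\delta$ supported in $r\le1$, with $\delta\to0$, is a \emph{critical pulse} if for every $k$
\begin{equation}\label{critical}
\limsup_{\delta\to0}\ \delta^{-1/2}\sup_{t=1}|\psi^\delta|_k<\infty,\qquad\delta^{-1/2}L^k\psi^\delta|_{t=1}\to f_k(s,\omega)\ \text{ in }C^\infty_{\rm loc}(\R\times\mathbb S^2).
\end{equation}
By the Arzel\`a--Ascoli theorem, every short pulse of amplitude $\delta^{1/2}$ is a critical pulse along a subsequence. For $a,b\in\R^2$ write $a^\perp=(-a^2,a^1)$ and $a\wedge b=a^\perp\cdot b$. The \emph{profile system} for an $\R^2$-valued function $\Psi(s,v,\omega)$ is
\begin{equation}\label{profile}
\p_s\p_v(v\Psi)=\frac1{4v}\Big(\p_s(v^2F)\,\Psi_v^\perp-\p_v(v^2F)\,\Psi_s^\perp\Big),\qquad F=\Psi_s\wedge\Psi_v.
\end{equation}
It does not contain $\delta$, and $\omega$ enters only as a parameter.

\begin{theorem}\label{thm3}
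For a critical pulse the following statements are equivalent.
\begin{enumerate}
\item[(i)] There is $\gamma>0$ such that, for all small $\delta$, \eqref{CP} has a global smooth $\gamma$-timelike solution $\psi^\delta$, and for every $k$
\[
\limsup_{\delta\to0}\ \sup_{t\ge1,\ r\le t}\tau^{-1}|\psi^\delta|_k<\infty.
\]
\item[(ii)] The system \eqref{profile} has a smooth solution on $\R\times[1,\infty)\times\mathbb S^2$ which vanishes for $s\le0$, has $\p_v^k\Psi|_{v=1}=f_k$ for all $k$, and satisfies, for $s\ge0$ and all $a,b$,
\begin{equation}\label{profbound}
\sup\big(\Psi_s\cdot\Psi_v+|\Psi_s||\Psi_v|\big)<2,\qquad|\p_s^a\p_v^b\Psi|\le C_{a,b}(1+s)^{\frac12-a}v^{\frac12-b}.
\end{equation}
\end{enumerate}
If they hold, then $\delta^{-1/2}\psi^\delta\to\Psi$ locally uniformly. Moreover, there is $\eta>0$ such that, for all small $\delta$, any data supported in $r\le1$ with $|\psi-\psi^\delta|_4\le\eta\tau$ at $t=1$ have a global smooth solution.
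\end{theorem}

The profile system can be solved explicitly for plane polarized profiles.

\begin{corollary}\label{cor}
Let $f\in C_c^\infty((0,1)\times\mathbb S^2;\R^2)$ satisfy $f\wedge\p_sf=0$, and put $\Lambda(f)=\max(-f\cdot\p_sf)$. Consider critical pulses with $f_k=(-1)^kk!\,f$, that is, with leading term $\delta^{1/2}f(s,\omega)/t$.
\begin{enumerate}
\item[(a)] If $\Lambda(f)<1$, such pulses exist, and \textup{(i)}, \textup{(ii)} and the further conclusions of Theorem \ref{thm3} hold for each of them.
\item[(b)] If $\Lambda(f)>1$ and $\delta$ is small, every such pulse is a $C^\infty$ limit of data which have no local smooth solution.
\end{enumerate}
\end{corollary}

\begin{remark}
The data in Corollary \ref{cor}(a) have gradient of size $\delta^{-1/2}$ and energy at least $\frac12\int|\p_sf|^2\,ds\,d\omega-o(1)$. The energy can be arbitrarily large: take $f=N^{-1/2}\sin(Ns)\,a(s)e(\omega)$ with $|e|=1$, a fixed small $a\not\equiv0$, and $N$ large. Proposition \ref{data} shows that every profile, polarized or not, occurs in Theorem \ref{thm1} with a small coefficient and a small relative error.
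\end{remark}

\begin{remark}
Theorem \ref{thm2} does not say that all larger pulses fail. For instance, $\phi=0$ and $\Box\theta=0$ always give a solution. We leave open the case $\Lambda(f)=1$, an explicit description of (ii) for large unpolarized profiles, and the least number of $L$-derivatives needed in \eqref{parabolic}.
\end{remark}

\subsection{Strategy of the proof}

\subsubsection{A multiplier adapted to the graph}
The proof in \cite{LWW} uses a double null foliation and modified null multipliers. We use instead the hyperboloids $\tau=\mathrm{const}$, as in Klainerman \cite{Kl} and Tataru \cite{Ta}. On $\R\times\HH$ the system is a damped wave equation, and its nonlinearity has relative size $(1+\tau^{-2})|\psi|_2^2$. The pulse starts at $\tau\sim\delta^{1/2}$, which explains the exponent. Our energy is Christodoulou's canonical stress \cite{Ch1,Wong}, contracted with the gradient of $\tau$ in the metric of the graph. It is positive for every timelike map, with no smallness assumption.

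\subsubsection{The two regions}
For $\tau\le2$ we use uniformly local norms on $\HH$. The damping is strong enough to absorb a weight $e^{-3d}$ in the distance $d$, and this weight is integrable because volumes grow like $e^{2d}$. An unweighted energy, with a correction term of the kind used by Andersson and Moncrief \cite{AM}, then shows that the solution is small on $\tau=2$ and decays afterwards. For large profiles, a conservation law for \eqref{profile} forces $\Psi$ to become small eventually, so a cutoff of $\Psi$ serves as an approximate solution.

\subsubsection{Nonexistence}
Theorem \ref{thm2} is of Lax--Mizohata type; see M\'etivier \cite{Me} for the nonlinear theory and its history. The Faddeev system has simple characteristics where $I+\bQ$ has a negative eigenvalue. A Carleman estimate therefore gives H\"older dependence on the data among bounded solutions. We contradict this with oscillatory solutions of the adjoint equation, in the spirit of Lax \cite{Lax}.

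\subsection{Arrangement of the paper}
Section \ref{sec2} contains the notation and the energy identity. Section \ref{sec3} treats the region $\tau\le2$. Section \ref{sec4} treats the region $\tau\ge2$ and proves Theorem \ref{thm1}. Theorem \ref{thm3} and Corollary \ref{cor} are proved in Section \ref{sec5}, and Theorem \ref{thm2} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$.

In Sections \ref{sec2}--\ref{sec4} we translate time so that $\tau=\sqrt{t^2-r^2}$, and prescribe data at a time $t_0\in[\frac12,\frac32]$. Problem \eqref{CP} corresponds to $t_0=1+2\delta$. We also allow a given smooth source, $\cP(\psi)=h$. All data, sources and comparison functions are assumed to vanish for $t-r\le p_0$, with some $p_0>0$ on which our estimates do not depend.

Points of the cone are written $(\sigma,y)\in\R\times\HH$. Let $\rho$ be the distance from $y$ to the origin of $\HH$, so that $t=\tau\cosh\rho$ and $r=\tau\sinh\rho$. We denote by $\nabla$, $d\mu$ and $d(\cdot,\cdot)$ the connection, volume and distance of $\HH$. The scaling field $S=\p_\sigma$ is $D$-parallel, and acts on tensors as $D_S$. The initial surface $\Sigma=\{t=t_0,\ r<t_0\}$ is the graph of
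\[
\sigma_0(y)=\log(t_0/\cosh\rho),\qquad|\nabla\sigma_0|\le1,
\]
and we give it the measure $d\mu$. Put
\[
\cD_\sigma=\{t\ge t_0,\ r<t,\ \log\tau\le\sigma\},\qquad\cH_\sigma=\{t\ge t_0,\ \log\tau=\sigma\}.
\]
Thus $\cH_\sigma$ is $\HH$ with a ball, possibly empty, removed. Our functions have compact support in each $\cD_\sigma$, and vanish on $\cD_\sigma$ when $\sigma$ is sufficiently negative.

Let $p=t-r$. In the region $r\ge t/4$ we have
\begin{equation}\label{frame}
|f|_k\sim\sum_{a+b+l\le k}t^a\,p^b\,(p/t)^{l/2}\,|L^a\p_r^b\Omega^lf|.
\end{equation}
Indeed, $\rho$ is bounded below there. Hence the fields
\[
S=tL-p\p_r,\qquad\p_\rho=rL+p\p_r,\qquad(\sinh\rho)^{-1}\Omega_{ij}=(\tau/r)\Omega_{ij}
\]
span the tangent space uniformly and have bounded covariant derivatives of all orders. They are related to $tL$, $p\p_r$ and $(p/t)^{1/2}\Omega_{ij}$ by an invertible matrix which is a smooth function of $r/t\in[\frac14,1]$. Since $tL(r/t)=p\p_r(r/t)=1-r/t$, \eqref{frame} follows.

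\subsection{Structure of the equations}
The principal part of $\cP$ is $A^{\alpha\beta}\p_\alpha\p_\beta\psi$, where the $2\times2$ matrices $A^{\alpha\beta}=(A^{\beta\alpha})^T$ are defined by
\begin{equation}\label{A}
\p_\alpha U\cdot A^{\alpha\beta}\p_\beta U=g^{-1}(\zeta^1,\zeta^1)+g^{-1}(\zeta^2,\zeta^2)+\tfrac12H^{\alpha\beta}H_{\alpha\beta}.
\end{equation}
Here $U=(U^1,U^2)$ is arbitrary and
\[
\zeta^1=dU^1,\qquad\zeta^2=\cos\theta\,dU^2,\qquad H=\zeta^1\wedge\vartheta^2+\vartheta^1\wedge\zeta^2,
\]
with the convention $(a\wedge b)_{\alpha\beta}=a_\alpha b_\beta-a_\beta b_\alpha$. Taking $U=U(t)$ shows that $A^{00}$ is always negative definite.

Let $\cA=\tau^2A$, regarded as a tensor on $\R\times\HH$. Latin indices $a,b,c$ refer to this manifold and are raised with $\tau^{-2}g$. Rewriting \eqref{P} gives
\begin{equation}\label{conf}
\tau^2\cP(\psi)=D^aD_a\psi-2S\psi+\sum\tau^{-i}\,\varpi(\theta)\,D^{k_1}\psi*\dots*D^{k_q}\psi,
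\end{equation}
with principal part $\cA^{ab}D_aD_b\psi$. The sum is finite, $*$ denotes contraction with parallel tensors, and each $\varpi$ is smooth and bounded with all its derivatives. In each term $i\in\{0,2\}$ and $q\in\{3,4\}$, at most one $k_j$ equals $2$, and the others are at most $1$.

\subsection{Energy identity}
The metric of the graph is $\hat g=g+\vartheta^1\otimes\vartheta^1+\vartheta^2\otimes\vartheta^2$. If $I+\bQ$ is invertible, then
\begin{equation}\label{ginv}
\hat g^{-1}(\xi,\xi)=g^{-1}(\xi,\xi)-b\cdot(I+\bQ)^{-1}b,\qquad b^A=g^{-1}(\xi,\vartheta^A).
\end{equation}
So for timelike $\psi$ the vectors $-\hat g^{-1}dt$ and $-\hat g^{-1}d\tau$ are future directed and $\hat g$-timelike. For a vector field $X$ define
\begin{equation}\label{J}
J^\alpha=XU\cdot A^{\alpha\beta}\p_\beta U-\tfrac12X^\alpha\,\p_\mu U\cdot A^{\mu\nu}\p_\nu U.
\end{equation}
By the symmetry of $A$,
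\begin{equation}\label{divJ}
\p_\alpha J^\alpha=XU\cdot A^{\alpha\beta}\p_\alpha\p_\beta U+O\big((|\p A||X|+|A||\p X|)\,|\p U|^2\big).
\end{equation}

\begin{lemma}\label{positive}
Let $X$ be future directed and $\hat g$-timelike, and let $Y$ be future directed and $g$-causal. Then $g(J,Y)\ge0$. If $Y$ is $g$-timelike, then $g(J,Y)$ is a positive definite quadratic form in $\p U$.
\end{lemma}

\begin{proof}
Normalize $g(X,X)=-1$. Then $a=(\vartheta^1(X)^2+\vartheta^2(X)^2)^{1/2}<1$. Let $T[\cdot]$ be the usual energy momentum tensor of a one-form or a two-form, and put $\zeta=\vartheta^2(X)\zeta^1-\vartheta^1(X)\zeta^2$. Since
\[
\zeta^1(X)\vartheta^2-\zeta^2(X)\vartheta^1=H(X,\cdot)+\zeta,
\]
we obtain from \eqref{A} and \eqref{J} that
\[
g(J,Y)=\big(T[\zeta^1]+T[\zeta^2]+T[H]\big)(X,Y)+H(Y,\zeta^\sharp).
\]
First let $Y=X+e_1$ be null, where $X,e_1,e_2,e_3$ is an orthonormal frame. With $i$ summed over $2,3$,
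\begin{align*}
2T[\zeta](X,Y)&=\zeta(Y)^2+\textstyle\sum\zeta(e_i)^2,\\
2T[H](X,Y)&=H(X,e_1)^2+H(e_2,e_3)^2+\textstyle\sum H(Y,e_i)^2,\\
H(Y,\zeta^\sharp)&=H(X,e_1)\zeta(Y)+\textstyle\sum H(Y,e_i)\zeta(e_i).
\end{align*}
The Cauchy--Schwarz inequality gives $T[\zeta](X,Y)\le a^2(T[\zeta^1]+T[\zeta^2])(X,Y)$, and then
\[
g(J,Y)\ge(1-a)\big(T[\zeta^1]+T[\zeta^2]+T[H]\big)(X,Y).
\]
Both sides are linear in $Y$, so this holds for all future causal $Y$. The lemma follows.
\end{proof}

\begin{lemma}\label{local}
Timelike data on a $g$-spacelike hypersurface have a local smooth solution of $\cP(\psi)=h$. A smooth timelike solution in a truncated backward light cone is the only smooth solution there with its data.
\end{lemma}

\begin{proof}
Near a given point choose coordinates in which the hypersurface is $x^0=0$ and $X=\p_0$ is future directed and $\hat g$-timelike. By Lemma \ref{positive} the form
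\[
-2J^0=-\p_0U\cdot A^{00}\p_0U+\p_iU\cdot A^{ij}\p_jU
\]
is positive definite. Hence the equation, together with the identities $A^{ij}(\p_0\p_j\psi-\p_j\p_0\psi)=0$, gives a symmetric hyperbolic system for $(\psi,\p\psi)$, and the classical local theory \cite{Kato} applies.

The difference $U$ of two solutions satisfies $|A^{\alpha\beta}\p_\alpha\p_\beta U|\lesssim|U|+|\p U|$, with $A$ evaluated on the timelike one. Use \eqref{divJ} with $X=-\hat g^{-1}dt$. By Lemma \ref{positive} the energy is coercive and the flux through the cone is nonnegative, so Gr\"onwall's inequality gives $U=0$. This uniqueness also allows local solutions to be patched together.
\end{proof}

In particular, comparison with the zero solution shows that solutions vanish for $t-r\le p_0$.

\section{Smooth solution in the region \texorpdfstring{$\tau\le2$}{tau at most 2}}\label{sec3}

Let $B_R(z)$ be the intersection of $\cH_\sigma$ with the ball of radius $R$ about $z\in\HH$. We use the uniformly local norms
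\[
\|f\|_k=\|f\|_k(\sigma)=\sup_{z\in\HH}\big\||f|_k\big\|_{L^2(B_3(z))}.
\]
The aim of this section is the following stability statement.

\begin{proposition}\label{stab}
Let $k\ge4$ and $\gamma>0$, and let $\beta\ge0$ be a bounded function on $\R$ which tends to zero at $\pm\infty$. There are $\eta_1,C_1>0$, depending only on $k,\gamma,\beta$, such that the following holds. Let $\bpsi$ be smooth and $\gamma$-timelike on $\cD_{\log2}$, with
\begin{equation}\label{bg}
|\bpsi|_{k+1}\le\tau\,\beta(\sigma-\sigma_*)
\end{equation}
for some $\sigma_*\in\R$, and put $\cR=\tau^2(h-\cP(\bpsi))$. Suppose that, for some $\eta\le\eta_1$,
\begin{equation}\label{close}
|\psi-\bpsi|_k\le\eta\tau\ \text{ on }\Sigma,\qquad|\cR|_{k-1}\le\eta\tau\ \text{ on }\cD_{\log2}.
\end{equation}
Then $\cP(\psi)=h$ has a smooth $\frac\gamma2$-timelike solution on $\cD_{\log2}$ with the given data, and $\|\psi-\bpsi\|_k\le C_1\eta\tau$.
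\end{proposition}

\subsection{Sobolev inequalities}

\begin{lemma}\label{sob}
Uniformly in $\sigma$ and $z$,
\begin{equation}\label{sob1}
\big\||f|_k\big\|_{L^4(B_1(z))}\lesssim\big\||f|_{k+1}\big\|_{L^2(B_3(z))},\qquad\big\||f|_k\big\|_{L^\infty(B_1(z))}\lesssim\big\||f|_{k+2}\big\|_{L^2(B_3(z))}.
\end{equation}
Every tensor $U$ of bounded support satisfies
\begin{equation}\label{hardy}
\|U\|_{L^2(\cH_\sigma)}\le\|\nabla U\|_{L^2(\cH_\sigma)}.
\end{equation}
\end{lemma}

\begin{proof}
The complement of $\cH_\sigma$ is convex, so every $y\in\cH_\sigma$ is the centre of a half-ball of radius one contained in $\cH_\sigma$. Integration along its radii gives
\[
|f|_k(y)\lesssim\int_{B_1(y)}|f|_{k+1}(y')\,d(y,y')^{-2}\,d\mu(y').
\]
The kernel belongs to $L^{4/3}$. Young's inequality gives the first estimate in \eqref{sob1}, and H\"older's inequality followed by Young's gives the second.

For \eqref{hardy}, integrate $\operatorname{div}(|U|^2\p_\rho)$ over $\cH_\sigma$. We have $\operatorname{div}\p_\rho=2\coth\rho\ge2$, and the boundary term is nonpositive. Hence $2\|U\|_{L^2}^2\le2\|U\|_{L^2}\|\nabla U\|_{L^2}$.
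\end{proof}

Below, $w$ denotes either the constant $1$ or one of the weights
\[
w_z=\tau^{-2}e^{-3d(y,z)},\qquad z\in\HH.
\]
These weights vary by a bounded factor on each ball of radius $3$, and $e^{-3d(\cdot,z)}$ is integrable on $\HH$. Consequently
\begin{equation}\label{ul}
\sup_z\int_{\cH_\sigma}w_z|f|_k^2\,d\mu\sim\tau^{-2}\|f\|_k^2.
\end{equation}

\subsection{Higher order equations}
Let $\cP(\psi)=h$, let $\bpsi$ be smooth, and define $\cR$ as above. For $k\ge4$ put
\[
W=\psi-\bpsi,\qquad\nu=1+\tau^{-1},\qquad k'=\max(4,k-1),\qquad n(\sigma)=\nu\big(\|W\|_{k'}+\|\bpsi\|_{k+1}\big).
\]
The tensor $\cA$ is always evaluated on $\psi$.

\begin{lemma}\label{comm}
Suppose $n\le M$. For $0\le j\le k-1$, the tensor $G_j=(\cA^{ab}D_aD_b-2S)D^jW$ satisfies
\[
\int_{\cH_\sigma}w|G_j|^2\,d\mu\le C(k,M)\int_{\cH_\sigma}w\big(|\cR|_{k-1}^2+j|W|_j^2+n^2|W|_k^2\big)\,d\mu.
\]
\end{lemma}

\begin{proof}
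Apply $D^j$ to \eqref{conf} for $\psi$ and for $\bpsi$, and subtract. The curvature is parallel, so commuting $D^j$ with $D_aD_b$ costs $O(j|W|_j)$. Apart from this error and $D^j\cR$, the tensor $G_j$ is bounded by a finite sum of products
\[
\nu^2|f_1|_{k_1}\cdots|f_q|_{k_q},\qquad q\ge3,\qquad k_1\ge\dots\ge k_q\ge1,\qquad\sum_i(k_i-1)\le k.
\]
Here each $f_i$ is $W$ or $\bpsi$, at least one of them is $W$, and $k_i\le k$ whenever $f_i=W$.

We estimate such a product in $L^2(B_1(z'))$ by \eqref{sob1}. If $k_1\ge k$, then all other $k_i$ are at most $2$. We put the first factor in $L^2$ and the others in $L^\infty$. If $k_1\le k-1$, we put the first two factors in $L^4$ and the others in $L^\infty$, noting that
\[
k_2+1\le\lfloor k/2\rfloor+2\le k',\qquad k_3+2\le\lfloor k/3\rfloor+3\le k'.
\]
In both cases only the first factor can need more than $k'$ derivatives. It needs at most $k$ if it is $W$, and at most $k+1$ if it is $\bpsi$. The norm of the product is therefore at most $Cn^2\||W|_k\|_{L^2(B_3(z'))}$. Square this, multiply by $w(z')$, and integrate in $z'$.
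\end{proof}

\subsection{Energy scheme}
For a tensor $U$ put
\[
\cI_k[U](\sigma)=\int_{\Sigma\cap\cD_\sigma}w|U|_k^2\,d\mu.
\]
This nondecreasing function records the data that have entered up to time $\sigma$. A prime denotes $d/d\sigma$.

\begin{lemma}\label{lin}
On an interval of values of $\sigma$, let $\psi$ be $\gamma$-timelike and let $m(\sigma)=\sup_{\cH_\sigma}\nu|\psi|_2\le M$. Assume either that $w=w_z$, or that $w=1$ and $M$ is below a suitable absolute constant. For every $\R^2$-valued tensor $U$, with $G=(\cA^{ab}D_aD_b-2S)U$, there is an energy $E[U]\sim\int_{\cH_\sigma}w|U|_1^2\,d\mu$ such that
\begin{equation}\label{linest}
E[U]'+cE[U]\le Cm^2E[U]+C\int_{\cH_\sigma}w|G|^2\,d\mu+C\,\cI_1[U]'.
\end{equation}
The constants are positive and depend only on $\gamma$, $M$ and the rank of $U$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The differential identity.} Let $\cX=-\tau\hat g^{-1}d\tau$. By \eqref{A} and \eqref{ginv},
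\[
|\cA-\tau^2g^{-1}\otimes I|+|D\cA|+|\cX-S|+|D\cX|\le Cm^2.
\]
Contracting the tensor indices of $U$ with the Riemannian product metric, define
\[
\cJ^a=D_{\cX}U\cdot\cA^{ab}D_bU-\tfrac12\cX^a\,D_bU\cdot\cA^{bc}D_cU.
\]
Let $e=-\cJ^\sigma$, and let $\vec\cJ$ be the part of $\cJ$ tangent to $\HH$. The values of $(\theta,\tau^{-1}D\psi)$ in an orthonormal frame containing $S$ range over a compact set of timelike states. Hence Lemma \ref{positive} gives $e\sim|DU|^2$. Moreover,
\[
e=\tfrac12|DU|^2+O(m^2|DU|^2),\qquad\vec\cJ=SU\cdot\nabla U+O(m^2|DU|^2).
\]
In the covariant version of \eqref{divJ} there is an additional curvature term. It is $O(m^2|U||DU|)$, because the curvature vanishes on $S$. Thus
\begin{equation}\label{id}
\p_\sigma e-\operatorname{div}\vec\cJ+2|SU|^2=O\big(|G||U|_1+m^2|U|_1^2\big).
\end{equation}

\textbf{Step 2. The weight $w_z$.} Multiply \eqref{id} by $w=w_z$, and use $\p_\sigma w=-2w$ and $|\nabla w|\le3w$. Up to errors of the size already present, the left side is at least
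\[
\p_\sigma(we)-\operatorname{div}(w\vec\cJ)+w\big(3|SU|^2-3|SU||\nabla U|+|\nabla U|^2\big).
\]
The quadratic form in parentheses is at least $\frac16|DU|^2$. We also have
\[
\p_\sigma(w|U|^2)+w|U|^2\le w|SU|^2.
\]
Add one twelfth of this inequality and set $E[U]=\int_{\cH_\sigma}w(e+\frac1{12}|U|^2)\,d\mu$. The bulk term is now at least $\frac1{12}w(|DU|^2+|U|^2)$. Since $|\nabla\sigma_0|\le1$, the flux through $\Sigma$ is bounded by $Cw|U|_1^2\,d\mu$. Integration and the Cauchy--Schwarz inequality give \eqref{linest}.

\textbf{Step 3. The weight $1$.} Add $\frac12U\cdot\cA^{ab}D_bU$ to $\cJ^a$. Up to $O(m^2|U|_1^2)$, the density and the bulk term in \eqref{id} become, respectively,
\[
\tfrac12|DU|^2+\tfrac12U\cdot SU\qquad\text{and}\qquad\tfrac32|SU|^2+U\cdot SU+\tfrac12|\nabla U|^2.
\]
By \eqref{hardy}, the integral of each over $\cH_\sigma$ is at least $\frac14\int|DU|^2\,d\mu\gtrsim\int|U|_1^2\,d\mu$. For small $M$ the integral of the density is therefore a suitable $E[U]$, and \eqref{linest} follows as before.
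\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{master}
On an interval of values of $\sigma$, let $\psi$ be $\gamma$-timelike and let $n\le M$. Assume either that $w=w_z$, or that $w=1$ and $M$ is sufficiently small. There is an energy $\cE\sim\int_{\cH_\sigma}w|W|_k^2\,d\mu$ such that
\begin{equation}\label{masterest}
\cE'+c\,\cE\le Cn^2\cE+C\int_{\cH_\sigma}w|\cR|_{k-1}^2\,d\mu+C\,\cI_k[W]',
\end{equation}
with constants depending only on $k,\gamma,M$.
\end{lemma}

\begin{proof}
By \eqref{sob1} we have $m\lesssim n$. Apply Lemmas \ref{comm} and \ref{lin} to $U=D^jW$, and put $\cE=\sum_{j<k}\kappa^jE[D^jW]$. The term $j\int w|W|_j^2\,d\mu$ is bounded by $C\sum_{i<j}E[D^iW]$. It is therefore absorbed on the left if $\kappa>0$ is small.
\end{proof}

\subsection{The continuity argument}

\begin{lemma}\label{cont}
Let the data be timelike. Suppose that $\psi$ is a smooth $\gamma$-timelike solution on $\cD_\sigma$ for all $\sigma<\sigma^*$, and that $\|\psi\|_4$ is bounded. Then $\psi$ extends to a smooth solution on $\cD_\sigma$ for some $\sigma>\sigma^*$.
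\end{lemma}

\begin{proof}
The support of $\psi$ is relatively compact, and $\nu$ is bounded on it. Use \eqref{masterest} with $\bpsi=0$ and $w=w_z$. For $k\ge5$ the quantity $n$ involves only $\|\psi\|_{k-1}$. So induction, Gr\"onwall's inequality and \eqref{ul} show that every $\|\psi\|_k$ is bounded. Thus $\psi$ is smooth on $\cD_{\sigma^*}$.

Lemma \ref{local} provides a solution in a slab $t_0\le t\le t_0+\epsilon$, and another near $\cH_{\sigma^*}\cap\{t\ge t_0+\epsilon/2\}$. By uniqueness these patch together with $\psi$, and they give the extension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
For small $\eta_1$ the data are timelike. We make the bootstrap assumption $\|W\|_k\le\epsilon\tau$, where $\epsilon\le1$. It holds trivially for very negative $\sigma$. Since $\nu\le3/\tau$, it implies
\[
n\le C\big(\epsilon+\beta(\sigma-\sigma_*)\big)\le M,
\]
with $M$ independent of $\epsilon$. By \eqref{sob1}, $\psi$ is $\frac\gamma2$-timelike if $\epsilon$ is small. So \eqref{masterest} holds with $w=w_z$.

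The function $\beta$ is bounded and tends to zero at infinity. Hence we can fix $\epsilon$ so small that, for all $\sigma'\le\sigma$,
\[
\int_{\sigma'}^\sigma(Cn^2-c)\le C'-\tfrac c2(\sigma-\sigma').
\]
By \eqref{close} and the integrability of $e^{-3d}$, both $\int_{\cH_\sigma}w_z|\cR|_{k-1}^2\,d\mu$ and $\cI_k[W]$ are at most $C\eta^2$. Gr\"onwall's inequality gives $\cE\le C\eta^2$ uniformly in $z$. By \eqref{ul}, $\|W\|_k\le C_1\eta\tau$. If $C_1\eta_1\le\epsilon/2$, this improves the bootstrap assumption, and Lemma \ref{cont} completes the proof.
\end{proof}

\section{Globally smooth solution in the small data region}\label{sec4}

We now pass from uniformly local norms to a norm on the whole hyperboloid.

\begin{proposition}\label{late}
For each $k\ge4$ there are $\eta_2,c_2,C_2>0$ with the following property. Let $\psi$ be a smooth timelike solution of $\cP(\psi)=0$ on $\cD_{\log2}$. Suppose that, for some $\sigma_1<\log2$ and $\eta\le\eta_2$,
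\begin{gather*}
\|\psi\|_k\le\eta\tau\ \text{ for }\sigma_1\le\sigma\le\log2,\qquad|\psi|_k\le\eta\tau\ \text{ on }\Sigma\setminus\cD_{\sigma_1},\\
e^{c_2\sigma_1}\int_{\cH_{\sigma_1}}|\psi|_k^2\,d\mu\le\eta^2.
\end{gather*}
Then $\psi$ extends to a smooth solution for all $t\ge t_0$. For $\tau\ge2$ it is $\frac12$-timelike and satisfies
\[
\int_{\cH_\sigma}|\psi|_k^2\,d\mu\le C_2\eta^2\tau^{-c_2}.
\]
\end{proposition}

\begin{proof}
Use Lemma \ref{master} with $\bpsi=0$ and $w=1$, and let $c_2=c/2$. There is $\epsilon>0$ such that, as long as $n\le\epsilon$, the solution is $\frac12$-timelike and
\[
\cE'+c_2\cE\le C\,\cI_k[\psi]'.
\]
On $\Sigma$ we have $\tau=t_0/\cosh\rho$. Integrating from $\sigma_1$ therefore gives
\[
e^{c_2\sigma}\cE(\sigma)\le C\eta^2+C\eta^2\int_0^\infty(\cosh\rho)^{-2-c_2}\sinh^2\rho\,d\rho\le C\eta^2.
\]
For $\sigma\le\log2$ the condition $n\le\epsilon$ holds by hypothesis. For $\sigma\ge\log2$ we have $n\lesssim\cE^{1/2}\lesssim\eta$, so the condition persists if $\eta_2$ is small. By Lemma \ref{cont} the solution exists for all $\sigma$. We extend it by zero outside the cone.
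\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{stab} with $k=4$, $\bpsi=0$ and $h=0$. Then apply Proposition \ref{late}, with $\sigma_1$ so negative that $\psi$ vanishes on $\cD_{\sigma_1}$. This gives a global solution. The pointwise bound follows from \eqref{sob1}. Uniqueness and the support property follow from Lemma \ref{local}. The last assertion follows from \eqref{shell}.
\end{proof}

\section{Large pulses of critical amplitude}\label{sec5}

We return to the time coordinate of the introduction.

\subsection{The profile system}
In the coordinates $(s,v,\omega)$ we have
\[
r=v-2\delta s,\qquad L=\p_v,\qquad\p_r=-\tfrac1{2\delta}\p_s,\qquad\p_t-\p_r=\p_v+\tfrac1\delta\p_s.
\]
Put $\varrho=((1+s)v)^{1/2}$. For $s\ge0$ and $v\ge\frac12$ we have $2\delta\varrho^2\le\tau^2\le6\delta\varrho^2$. Where $r\ge(t+2\delta)/4$, formula \eqref{frame} becomes
\begin{equation}\label{frame2}
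|f|_k\sim\sum_{a+b+l\le k}(1+s)^av^b\Big(\frac{\delta(1+s)}v\Big)^{l/2}|\p_s^a\p_v^b\Omega^lf|.
\end{equation}

Let $\psi=\delta^{1/2}\Psi$. Then $\bQ$ is a smooth function of $\delta$, of the coordinates and of $(\Psi,\p\Psi)$, up to $\delta=0$. Its value at $\delta=0$ is
\begin{equation}\label{Q0}
\bQ_0=-\tfrac12(\Psi_s\otimes\Psi_v+\Psi_v\otimes\Psi_s),\qquad\text{with eigenvalues }-\tfrac12\big(\Psi_s\cdot\Psi_v\pm|\Psi_s||\Psi_v|\big).
\end{equation}
The Lagrangian is $-\frac12(\operatorname{tr}\bQ+\det\bQ)$ and the volume element is $2\delta r^2\,ds\,dv\,d\omega$. Hence
\begin{equation}\label{Pdelta}
\delta^{1/2}\cP(\delta^{1/2}\Psi)=\cP_\delta(\Psi),
\end{equation}
where the operator $\cP_\delta$ depends smoothly on $\delta\ge0$ and $\cP_\delta(0)=0$. The operator $\cP_0$ is the Euler--Lagrange operator of $\frac12\Psi_s\cdot\Psi_v+\frac18F^2$ with respect to $v^2\,ds\,dv$, namely
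\[
\cP_0(\Psi)=-\frac1v\p_s\p_v(v\Psi)+\frac1{4v^2}\Big(\p_s(v^2F)\Psi_v^\perp-\p_v(v^2F)\Psi_s^\perp\Big).
\]
So \eqref{profile} is the equation $\cP_0(\Psi)=0$.

The bounds \eqref{profbound} contain no smallness. The next lemma shows that smallness appears by itself.

\begin{lemma}\label{decay}
Let $\Psi$ be as in Theorem \ref{thm3}\textup{(ii)}. For all $a,b$ we have $\varrho^{-1}(1+s)^av^b|\p_s^a\p_v^b\Psi|\to0$ as $\varrho\to\infty$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
Taking the scalar product of \eqref{profile} with $2v\Psi_s$ gives the conservation law
\[
\p_v\big(v^2|\Psi_s|^2\big)+\tfrac14\p_s\big(v^2F^2\big)=0.
\]
By \eqref{critical} and \eqref{frame2}, $|\p_sf_0|\le C(1+s)^{-1}$. Integrate over $[s_1,s_2]\times[1,v]$, drop the nonnegative flux at $s_2$, and let $s_2\to\infty$. For each $\omega$ we obtain
\begin{equation}\label{tail}
\int_{s_1}^\infty v^2|\Psi_s|^2\,ds\le\frac C{1+s_1}+\frac14\int_1^vv'^2F(s_1,v')^2\,dv'.
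\end{equation}
For $s_1=0$ the last term vanishes. Hence $|\Psi|\le Cs^{1/2}/v$, and so $|\Psi|/\varrho\le Cv^{-3/2}$.

Now fix $V$ and let $v\le V$. By \eqref{profbound}, $F^2\le C(1+s)|\Psi_s|^2$. Therefore
\[
\int_0^\infty\!\!\int_1^Vv^2F^2\,\frac{dv\,ds}{1+s}\le C_V.
\]
Given a large $K$ and a point $\omega$, we can thus choose $s_1\in[K^{1/2},K]$ for which the last term in \eqref{tail} is at most $C_V/\log K$. It follows that $\int_K^\infty|\Psi_s|^2\,ds\le C_V/\log K$, and hence
\[
|\Psi|\le CK^{1/2}+C_V(s/\log K)^{1/2}.
\]
Since $K$ and $V$ are arbitrary, $\Psi/\varrho\to0$ uniformly as $\varrho\to\infty$. In the variables $(\log(1+s),\log v)$ all derivatives of $\Psi/\varrho$ are bounded. Interpolation on unit squares shows that they also tend to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\textbf{Step 1. The approximate solution.} Assume (ii) and fix $k\ge4$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
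\[
\bpsi=\delta^{1/2}\chi(\varrho/R)\Psi.
\]
We take $R$ large and then $\delta$ small in terms of $R$. Constants $C$ do not depend on $R$ or $\delta$. By Lemma \ref{decay}, the bounded nonincreasing function
\[
B(x)=\frac1x+\sup_{\varrho\ge x}\ \varrho^{-1}\!\!\sum_{a+b\le k+1}(1+s)^av^b|\p_s^a\p_v^b\Psi|,\qquad x\ge1,
\]
tends to zero at infinity. The support of $\bpsi$ lies in the compact set $\{s\ge0,\ v\ge1,\ \varrho\le2R\}$. There the terms of \eqref{frame2} with $l\ge1$ contribute $O_R(\delta^{1/2})$ to $\tau^{-1}|\bpsi|_{k+1}$. So, for small $\delta$,
\begin{equation}\label{bgB}
|\bpsi|_{k+1}\le CB(\varrho)\,\tau\qquad\text{on the support of }\bpsi.
\end{equation}
Thus \eqref{bg} holds with $\sigma_*=\frac12\log\delta$ and a function $\beta$ independent of $R$ and $\delta$. Also $\bpsi$ is $\gamma$-timelike, with $\gamma$ depending only on $\Psi$. For $\varrho\le R$ this follows from \eqref{profbound} and \eqref{Q0}, and for $\varrho\ge R$ from \eqref{bgB}.

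\textbf{Step 2. The region $\tau\le2$.} We check \eqref{close} with $h=0$. On $\{\varrho\le R\}$, the quantities $\tau^{-1}|\cR|_{k-1}$ and, at $t=1$, $\tau^{-1}|\psi^\delta-\bpsi|_k$ tend to zero with $\delta$, by \eqref{Pdelta} and \eqref{critical}. On $\{\varrho\ge R\}$, \eqref{conf} and \eqref{bgB} give
\[
|\cR|_{k-1}\le C|\bpsi|_{k+1}\le CB(R)\tau,
\]
while $|\psi^\delta|_k\le C\delta^{1/2}\le C\tau/R$ at $t=1$. Hence \eqref{close} holds with $\eta=CB(R)$. For large $R$, Proposition \ref{stab} gives a solution on $\cD_{\log2}$ with
\begin{equation}\label{diff}
\|\psi^\delta-\bpsi\|_k\le CB(R)\,\tau.
\end{equation}

\textbf{Step 3. The region $\tau\ge2$.} Let $e^{\sigma_1}=\tau_1=5R\delta^{1/2}$. Then $\bpsi=0$ for $\tau\ge\tau_1$, so the first two hypotheses of Proposition \ref{late} hold with $\eta=CB(R)$. On the support of $\psi^\delta$ we have $\tau e^{-\rho}=t+2\delta-r\ge2\delta$. Its intersection with $\cH_{\sigma_1}$ is therefore covered by $C\tau_1^2/\delta^2$ unit balls, and \eqref{diff} gives
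\[
\int_{\cH_{\sigma_1}}|\psi^\delta|_k^2\,d\mu\le C\tau_1^4\delta^{-2}\le CR^4.
\]
Since $e^{c_2\sigma_1}\to0$ as $\delta\to0$, the third hypothesis holds as well, and the solution is global.

By uniqueness the solution does not depend on $k$ or $R$. By \eqref{sob1} it satisfies $|\psi^\delta|_{k-2}\le C\tau$ for small $\delta$, which proves (i). Letting $R\to\infty$ in \eqref{diff} gives the locally uniform convergence. With $k=4$ and $R$ fixed, the same argument applies to any data supported in $r\le1$ with $|\psi-\psi^\delta|_4\le B(R)\tau$. This proves the last assertion of the theorem.

\textbf{Step 4. The converse.} Assume (i), fix $R$, and work in $\{\tau\le R\delta^{1/2}\}$. Recall that $\tau\ge\delta^{1/2}$ on the support of the solution. We claim that, for all $k,l$ and small $\delta$,
\[
|\Omega^l\psi^\delta|_k\le C_{k,l,R}\,\delta^{1/2}.
\]
For $l=0$ this is part of (i). Suppose that it holds, for all $k$, with fewer than $l$ rotations. Rotations preserve $\sigma$ and the product metric. Applying $D^j\Omega^l$ to \eqref{conf} therefore gives
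\[
\big|(\cA^{ab}D_aD_b-2S)D^j\Omega^l\psi^\delta\big|\le C\big(|\Omega^l\psi^\delta|_{j+1}+\delta^{1/2}\big).
\]
Indeed, every factor with fewer than $l$ rotations is $O(\delta^{1/2})$, and $\tau^{-2}\le\delta^{-1}$. The claimed bounds hold at $t=1$ by \eqref{critical}. Sum \eqref{linest} over $j$, with $w=w_z$, and apply Gr\"onwall's inequality on an interval of length $\log R$. By \eqref{ul} and \eqref{sob1}, the claim follows.

By \eqref{frame2}, the family $\delta^{-1/2}\psi^\delta$ is thus bounded in $C^\infty_{\rm loc}$ in the variables $(s,v,\omega)$ as $\delta\to0$. A subsequence converges to some $\Psi$. By \eqref{Pdelta} and \eqref{critical}, $\Psi$ solves \eqref{profile} with the required initial values. The bounds \eqref{profbound} follow from (i), \eqref{Q0} and \eqref{frame2}. \qed

\subsection{Existence of data and polarized pulses}
Conditions on $L$-derivatives are nonlinear constraints on the data. As in \cite{WW}, we satisfy them by solving an auxiliary evolution problem.

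\begin{proposition}\label{data}
Let $f\in C_c^\infty((0,1)\times\mathbb S^2;\R^2)$ and $\bpsi=\lambda\delta^{1/2}f(s,\omega)/t$.
\begin{enumerate}
\item[(a)] For all sufficiently small $\lambda,\delta>0$ there are data supported in $r\le1$ such that $|\psi-\bpsi|_4\le C\lambda(\lambda^2+\delta)\tau$ at $t=1$.
\item[(b)] Suppose that $\lambda=1$, $f\wedge\p_sf=0$ and $\Lambda(f)<1$. Then there is a family of data supported in $r\le1$ such that, for each $k$ and all small $\delta$, $|\psi-\bpsi|_k\le C_k\delta\tau$ at $t=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $v_0\in[\frac12,1)$, with $v_0^3>\Lambda(f)$ in case (b). For $t\ge v_0$, \eqref{frame2} gives $|\bpsi|_{k+1}\le C\lambda v^{-3/2}\tau$, and $v\sim\tau^2/\delta$ on the support of $\bpsi$. So \eqref{bg} holds with $\beta$ independent of $\delta$ and of $\lambda\le1$.

The same bound shows that $\bpsi$ is uniformly timelike in case (a), and for large $v$ in case (b). For bounded $v$ in case (b) we have $\bQ=\bQ_0+O(\delta)$, and the eigenvalues of $\bQ_0$ are
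\begin{equation}\label{eig}
0\qquad\text{and}\qquad v^{-3}f\cdot\p_sf.
\end{equation}
So $\bpsi$ is uniformly timelike in both cases.

Let $\chi\in C_c^\infty(v_0,2)$ equal $1$ near $1$. We solve $\cP(\psi)=(1-\chi(t))\cP(\bpsi)$ with the data of $\bpsi$ at $t=v_0$. Then $\cR=-\chi\tau^2\cP(\bpsi)$ is supported in a fixed compact set of the variables $(s,v,\omega)$. The function $\cP_0(\lambda f/v)$ is $O(\lambda^3)$ with all its derivatives, and it vanishes in case (b) because $F=0$. By \eqref{Pdelta}, \eqref{close} holds with $\eta=C_k\lambda(\lambda^2+\delta)$ in case (a) and $\eta=C_k\delta$ in case (b).

Apply Proposition \ref{stab} with two more derivatives than are required, and then \eqref{sob1}. Near $t=1$ the solution satisfies $\cP(\psi)=0$, so its Cauchy data there have the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $\Psi=f/v$ has $F=0$ and solves \eqref{profile}. If $\Lambda(f)<1$, it satisfies \eqref{profbound} by \eqref{Q0} and \eqref{eig}. Part (a) now follows from Theorem \ref{thm3} and Proposition \ref{data}(b). If $\Lambda(f)>1$, then \eqref{eig} and \eqref{critical} show that, for small $\delta$, $I+\bQ$ has a negative eigenvalue at some point of $t=1$. So part (b) follows from Theorem \ref{thm2}(a), proved below, and Baire's theorem.
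\end{proof}

\section{Nonexistence above the threshold}\label{sec6}

\subsection{The characteristic roots and a Carleman estimate}
For the proof of Theorem \ref{thm2}(a) we move $(1,x_0)$ to the origin. By \eqref{A}, after the change of frame $U\mapsto(-\cos\theta\,U^2,U^1)$ the symbol $A^{\alpha\beta}\xi_\alpha\xi_\beta$ becomes $g^{-1}(\xi,\xi)(I+\bQ)-b\otimes b$, with $b$ as in \eqref{ginv}. Hence
\begin{equation}\label{det}
P(\xi):=\det(A^{\alpha\beta}\xi_\alpha\xi_\beta)=\cos^2\theta\,\det(I+\bQ)\;g^{-1}(\xi,\xi)\;\hat g^{-1}(\xi,\xi).
\end{equation}
The matrix $\bQ$ has at most one negative eigenvalue, because $g$ is Lorentzian. So if $I+\bQ$ has a negative eigenvalue, then $\det\hat g=-\det(I+\bQ)>0$. Since $\hat g\ge g$, the metric $\hat g$ is then Riemannian. For real $\xi'=(\xi_1,\xi_2,\xi_3)\ne0$, the polynomial $P(\cdot,\xi')$ therefore has four simple roots: $\pm|\xi'|$ and a pair of nonreal conjugate roots.

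We use the following Carleman estimate \cite[Sections 28.2--28.3]{Ho}. Let $P$ be a scalar operator of order four with smooth real coefficients near the origin. Suppose that at the origin $dt$ is noncharacteristic, and that the principal symbol has simple roots in $\xi_0$ for every real $\xi'\ne0$. The conditions of strong pseudoconvexity for the surface $t+|x|^2=0$ are then vacuous at the origin. Hence, with $\varphi=e^{-N(t+|x|^2)}$ and $N$ large, there is a neighbourhood $Y$ of the origin such that
\begin{equation}\label{carleman}
\kappa^{1/2}\sum_{|\alpha|\le3}\|e^{\kappa\varphi}\p^\alpha u\|_{L^2}\le C\|e^{\kappa\varphi}Pu\|_{L^2}
\end{equation}
for all large $\kappa$ and all $u\in H^4$ with compact support in $Y$.

In the next two lemmas, $\psi$ is a smooth solution on a closed half-ball $Z=\{t\ge0,\ t^2+|x|^2\le\epsilon^2\}$, and $I+\bQ$ has a negative eigenvalue at the origin. We denote by $\cM$ the linearization of $\cP$ at $\psi$.

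\begin{lemma}\label{holder}
There is a smaller half-ball $Z'$ with the following property. Let $\psi'$ be a smooth solution on $Z$ with $\|\psi'\|_{C^4}\le K$, whose data differ from those of $\psi$ by at most $b$ in $C^7$. If $b$ is small in terms of $K$, then $W=\psi'-\psi$ satisfies
\[
\|W\|_{H^3(Z')}\le C_Kb^{3/4},\qquad\|\cM W\|_{L^1(Z')}\le C_Kb^{3/2}.
\]
\end{lemma}

\begin{proof}
With $A$ evaluated on $\psi$, we have $A^{\alpha\beta}\p_\alpha\p_\beta W=B^\alpha\p_\alpha W+BW$, where $B^\alpha$ and $B$ are bounded in $C^2$. Applying the operator given by the cofactor matrix of the symbol yields
\[
|PW|\le C\sum_{|\alpha|\le3}|\p^\alpha W|.
\]
Here $P$ is the scalar operator with symbol \eqref{det}, whose coefficients we extend smoothly to $t<0$.

Let $T$ be the Taylor polynomial of $W$ in $t$ of degree three. Its coefficients are determined by the data through the equation, so $\|T\|_{C^4}\le Cb$. The function $\widetilde W=W-T$, extended by zero to $t<0$, belongs to $H^4$ near the origin. Let $\chi$ be a cutoff with small support, equal to $1$ near the origin. For $t\ge0$ we have $\varphi\le1$, and $\varphi\le1-c$ on the support of $d\chi$, for some $c>0$. Apply \eqref{carleman} to $\chi\widetilde W$ and absorb the lower order terms. For large $\kappa$,
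\[
\sum_{|\alpha|\le3}\|e^{\kappa\varphi}\p^\alpha(\chi\widetilde W)\|_{L^2}\le C\big(be^\kappa+e^{(1-c)\kappa}\big).
\]
Choose $Z'$ so that $\chi=1$ and $\varphi\ge1-c/4$ on it, and take $e^{-c\kappa}=b$. This gives the first estimate. The second follows from Taylor's formula, which gives $|\cM W|\le C\sum_{|\alpha|\le2}|\p^\alpha W|^2$.
\end{proof}

\subsection{Approximate solutions of the adjoint equation}

\begin{lemma}\label{adjoint}
There are $\R^2$-valued Schwartz functions $V_0,V_1,\dots$ on the half-space $t\ge0$, with $V_0(0,\cdot)\not\equiv0$, such that the following holds. For every cutoff $\chi$ with small support and equal to $1$ near the origin, and every $K$, the function
\[
V^\lambda(t,x)=\chi(t,x)\sum_{i=0}^K\lambda^{-i}V_i(\lambda t,\lambda x)
\]
satisfies $|\cM^*V^\lambda|\le C_K\lambda^{1-K}$ for $\lambda\ge1$.
\end{lemma}

\begin{proof}
Rescale $(t,x)$ by $\lambda$ and expand the coefficients of $\cM^*$ at the origin. This gives the expansion $\lambda^2(\cM_0+\lambda^{-1}\cM_1+\cdots)$, where $\cM_0=A^{\alpha\beta}(0)\p_\alpha\p_\beta$ and each $\cM_i$ has polynomial coefficients. Let $\mathcal S$ be the space of Schwartz functions on the half-space whose Fourier transform in $x$ is supported in $1\le|\xi'|\le2$. Each $\cM_i$ maps $\mathcal S$ to itself.

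The operator $\cM_0$ maps $\mathcal S$ onto itself. To see this, compose it with its cofactor matrix and take the Fourier transform in $x$. The result is a nonzero multiple of $\prod_l(\p_t-\mathrm iz_l(\xi'))$, where the four roots $z_l$ are smooth on the annulus. Each factor is surjective on the transformed space: integrate from $t=0$ if $\operatorname{Im}z_l>0$, and from $t=\infty$ otherwise.

Let $z_+$ be the root with positive imaginary part. Choose a nonzero smooth vector function $e(\xi')$, supported in the annulus, with values in the kernel of the symbol at $(z_+(\xi'),\xi')$. A cutoff times a suitable column of the cofactor matrix will do, since the root is simple. Take for $V_0$ the real or the imaginary part of
\[
\int e^{\mathrm i(x\cdot\xi'+tz_+(\xi'))}e(\xi')\,d\xi',
\]
whichever is nonzero at $t=0$. Then solve $\cM_0V_i=-\sum_{j=1}^i\cM_jV_{i-j}$ successively in $\mathcal S$, taking real parts. The lemma follows from Taylor's formula and the rapid decay of the $V_i$.
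\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
(a) Let $\mathcal U$ be a neighbourhood of zero in the Fr\'echet space of smooth perturbations supported in $B$, on which the hypothesis at the origin persists. Let $\mathcal G_j$ be the set of elements of $\mathcal U$ that admit a smooth solution on the closed half-ball of radius $1/j$, with $C^4$ norm at most $j$. It suffices to show that each $\mathcal G_j$ is nowhere dense.

Suppose that $\mathcal G_j$ is dense in a nonempty open set $\mathcal O$. Pick an element of $\mathcal G_j\cap\mathcal O$, with solution $\psi$, and let $Z'$ be given by Lemma \ref{holder}. Let $q\ge28$ be a large integer. Take $V^\lambda$ from Lemma \ref{adjoint} with $K=2q+1$, and with $\chi$ so localized that $V^\lambda$ is supported in $Z'$ and $\chi(0,\cdot)$ in $B$. Put
\[
\zeta_\lambda(x)=\chi(0,x)V_0(0,\lambda x).
\]
Since $\|\zeta_\lambda\|_{C^m}\le C_m\lambda^m$, we may fix $q$ so that adding $(0,\lambda^{-q}\zeta_\lambda)$ to the data keeps us in $\mathcal O$ for all large $\lambda$. By density there is a solution $\psi^\lambda$, with $C^4$ norm at most $j$, such that $W=\psi^\lambda-\psi$ has the data
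\[
(W,\p_tW)|_{t=0}=(0,\lambda^{-q}\zeta_\lambda)+O_{C^7}(\lambda^{-2q}).
\]
Lemma \ref{holder} applies with $b=C\lambda^{7-q}$. Since $V^\lambda=O(1)$ and $\p V^\lambda=O(\lambda)$, Green's formula gives
\[
-\lambda^{-q}\int_{t=0}V^\lambda\cdot A^{00}\zeta_\lambda\,dx=\int_{Z'}\big(V^\lambda\cdot\cM W-W\cdot\cM^*V^\lambda\big)+O(\lambda^{1-2q})=O\big(\lambda^{\frac32(7-q)}\big).
\]
Because $A^{00}$ is negative definite, the left side equals $(c+o(1))\lambda^{-q-3}$ with $c>0$. For $q\ge28$ this is impossible as $\lambda\to\infty$.

(b) We use the original coordinates again, and write $\delta=\delta_j$ and $\varepsilon=\varepsilon_j$. The pair $\theta=\varepsilon f(s)/r$, $\phi=0$ solves the equations for $t\ge1$ and satisfies \eqref{pulse}. Its matrix $\bQ$ is diagonal, with first entry
\[
-L\theta\,(\p_t-\p_r)\theta=\frac{\varepsilon^2}{\delta r^3}\Big(ff'+\frac{\delta f^2}r\Big).
\]
For large $j$ this is less than $-1$ at the points of $t=1$ where $ff'=-\Lambda$. These points are interior to the shell. By part (a) and Baire's theorem, there are arbitrarily small smooth perturbations, supported in the shell, which have no local smooth solution.

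Choose one that changes the left side of \eqref{pulse} by at most $\varepsilon_j$ whenever $k+l+m\le j$. For fixed $k,l,m$, the finitely many remaining values of $j$ only affect the constant $C_{k,l,m}$. So the perturbed family is a short pulse of amplitude $\varepsilon_j$. \qed

\begin{thebibliography}{99}

\bibitem{AM} L. Andersson and V. Moncrief, \emph{Einstein spaces as attractors for the Einstein flow}, J. Differential Geom. 89 (2011), 1--47.

\bibitem{Ch1} D. Christodoulou, \emph{The Action Principle and Partial Differential Equations}, Ann. of Math. Stud. 146, Princeton University Press, 2000.

\bibitem{Ch2} D. Christodoulou, \emph{The Formation of Black Holes in General Relativity}, EMS Monographs in Mathematics, 2009.

\bibitem{Creek} M. Creek, \emph{Large-data global well-posedness for the $(1+2)$-dimensional equivariant Faddeev model}, arXiv:1310.4708.

\bibitem{CB} W. Y. Crutchfield and J. B. Bell, \emph{Instabilities of the Skyrme model}, J. Comput. Phys. 110 (1994), 234--241.

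\bibitem{DXY1} B. Ding, Z. Xin and H. Yin, \emph{Global smooth solutions to 4D quasilinear wave equations with short pulse initial data}, arXiv:2308.12511.

\bibitem{DXY2} B. Ding, Z. Xin and H. Yin, \emph{Global smooth solutions of 2D quasilinear wave equations with higher order null conditions and short pulse initial data}, arXiv:2407.20939.

\bibitem{Fad} L. D. Faddeev, \emph{Some comments on the many-dimensional solitons}, Lett. Math. Phys. 1 (1976), 289--293.

\bibitem{GG} D.-A. Geba and M. G. Grillakis, \emph{Large data global regularity for the $2+1$-dimensional equivariant Faddeev model}, arXiv:1709.00331.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{Kl} S. Klainerman, \emph{Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. 38 (1985), 631--641.

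\bibitem{KR} S. Klainerman and I. Rodnianski, \emph{On the formation of trapped surfaces}, Acta Math. 208 (2012), 211--333.

\bibitem{Lax} P. D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. 24 (1957), 627--646.

\bibitem{LLZ} Z. Lei, F. Lin and Y. Zhou, \emph{Global solutions of evolutionary Faddeev model with small initial data}, arXiv:1203.2696.

\bibitem{LY} F. Lin and Y. Yang, \emph{Existence of energy minimizers as stable knotted solitons in the Faddeev model}, Comm. Math. Phys. 249 (2004), 273--303.

\bibitem{LZZ} J. Liu, D. Zha and Y. Zhou, \emph{Global nonlinear stability of geodesic solutions of evolutionary Faddeev model}, arXiv:1907.07840.

\bibitem{LWW} S. Luo, J. Wang and C. Wei, \emph{Global existence of smooth solution to evolutionary Faddeev model with short-pulse data}, arXiv:2511.17534.

\bibitem{Me} G. M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, arXiv:math/0611441.

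\bibitem{MPY} S. Miao, L. Pei and P. Yu, \emph{On classical global solutions of nonlinear wave equations with large data}, arXiv:1407.4492.

\bibitem{Ta} D. Tataru, \emph{Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation}, Trans. Amer. Math. Soc. 353 (2001), 795--807.

\bibitem{WW} J. Wang and C. Wei, \emph{Global existence of smooth solution to relativistic membrane equation with large data}, arXiv:1708.03839.

\bibitem{Wong} W. W.-Y. Wong, \emph{Regular hyperbolicity, dominant energy condition and causality for Lagrangian theories of maps}, arXiv:1011.3029.

\bibitem{ZZ} Z. Zhang and Y. Zhou, \emph{Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition}, arXiv:2608.29500.

\end{thebibliography}

\end{document}
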